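\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title{The sharp local degree condition for rainbow matchings in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(H_i)_{i\in I}$ be a family of nonempty $k$-uniform hypergraphs, and let $d(e)$ be the number of other edges of the family that meet an edge $e$. Aharoni, Berger and Jo\'o proved that a finite family of finite hypergraphs has a rainbow matching if $|H_i|\ge k(d(e)+1)$ whenever $e\in H_i$. They asked how sharp this is, and whether $|H_i|\ge d(e)+2$ is enough for simple graphs. We answer both questions. The condition $|H_i|\ge kd(e)+1$ is sufficient, and it cannot be weakened for any positive value of $d(e)$, even in linear hypergraphs. We also prove that it is sufficient for families of arbitrary cardinality, provided that each infinite $H_i$ contains a matching of size $|H_i|$. This extends the transversal theorem of Milner and Shelah to hypergraphs.
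\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} is a set of $k$-element sets, called \emph{edges}. It is a \emph{matching} if its edges are pairwise disjoint, and it is \emph{linear} if any two of its edges have at most one common vertex. Let $(H_i)_{i\in I}$ be a family of nonempty $k$-graphs. A \emph{rainbow matching} of the family is a choice of pairwise disjoint edges $e_i\in H_i$, one for every $i\in I$. We denote by $H$ the union of the family, where an edge is counted once for each $H_i$ containing it. For a vertex $x$, let $\deg(x)$ be the number of edges of $H$ containing $x$. For an edge $e$, let $d(e)$ be the number of other edges of $H$ meeting $e$, that is, the degree of $e$ in the line graph $L(H)$. We call the family \emph{finite} if $H$ is finite.

Given disjoint vertex sets $V_i$ in a graph $G$, an \emph{independent transversal} is an independent set consisting of one vertex from each $V_i$. Thus rainbow matchings are independent transversals in line graphs. Haxell \cite{Hax95,Hax01} proved that nonempty sets of size at least $2\Delta(G)$ have an independent transversal, and Szab\'o and Tardos \cite{ST} showed that this is sharp for every maximum degree. Aharoni, Alon and Berger \cite{AAB} showed that about half of this size is enough in line graphs of simple graphs.

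\begin{theorem}\cite{AAB}\label{thm:global}
If $H$ is a finite simple graph and $|H_i|\ge d(e)+2$ for every $i$ and every $e\in H$, then the family has a rainbow matching.
\end{theorem}

These conditions are \emph{global}, since every set is compared with every degree. A \emph{local} condition compares $|H_i|$ only with the degrees of the edges of $H_i$. For $k=1$, a rainbow matching is a system of distinct representatives, and the local condition $|H_i|\ge d(e)+1$ is sufficient. For finite families this follows from Hall's theorem. Bollob\'as and Milner \cite{BM} and Shelah \cite{She} proved the countable case, and Milner and Shelah \cite{MS} proved the general case (see also Tverberg \cite{Tve}).

\begin{theorem}\cite{MS}\label{thm:MS}
Let $(A_j)_{j\in J}$ be an arbitrary family of nonempty sets. If $|\{j'\in J: x\in A_{j'}\}|\le |A_j|$ for every $j\in J$ and every $x\in A_j$, then the family has a system of distinct representatives.
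\end{theorem}

Recently Aharoni, Berger and Jo\'o \cite{ABJ} studied local conditions for larger $k$. They observed that Haxell's theorem has no such local version in general graphs. For line graphs they obtained the following result from the topological Hall theorem \cite{AH}.

\begin{theorem}\cite{ABJ}\label{thm:ABJ}
A finite family of nonempty $k$-graphs has a rainbow matching if $|H_i|\ge k(d(e)+1)$ for every $i$ and every $e\in H_i$.
\end{theorem}

For the factor $k$ in Theorem~\ref{thm:ABJ} they gave the lower bound $2$. They also suggested that Theorem~\ref{thm:global} might remain true in local form. Since $d(xy)+2=\deg(x)+\deg(y)$ in a simple graph, their questions can be stated as follows.

\begin{problem}\cite{ABJ}\label{prob}
(a) How sharp is Theorem~\ref{thm:ABJ}? (b) If $H$ is a finite simple graph and $|H_i|\ge \deg(x)+\deg(y)$ whenever $xy\in H_i$, must there be a rainbow matching?
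\end{problem}

We solve Problem~\ref{prob} by determining the optimal local condition. First, the factor $k$ is needed at every degree.

\begin{theorem}\label{thm:lower}
For all integers $k\ge2$ and $d,N\ge1$, there are $k$-graphs $H_0,H_1,\ldots,H_N$ such that: (1) their union $H$ is linear; (2) $|H_0|=N$ and $d(e)=kd$ for all $e\in H_0$; (3) $|H_i|=kd$ and $d(e)=d$ for all $i\ge1$ and $e\in H_i$; (4) there is no rainbow matching.
\end{theorem}

The choice $k=d=2$ and $N=6$ answers Problem~\ref{prob}(b) in the negative. Our main result shows that one more edge is always enough. It has no finiteness assumption, and its inequality is read in cardinal arithmetic.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and let $(H_i)_{i\in I}$ be an arbitrary family of nonempty $k$-graphs in which every infinite $H_i$ contains a matching of size $|H_i|$. If
\[
|H_i|\ge kd(e)+1\qquad\text{for every $i\in I$ and every $e\in H_i$},
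\]
then the family has a rainbow matching.
\end{theorem}

Let $k\ge 2$ and let $g$ be an integer-valued function. By Theorems~\ref{thm:lower} and~\ref{thm:main}, the local condition $|H_i|\ge g(d(e))$ forces a rainbow matching in all finite families if and only if $g(d)\ge kd+1$ for every $d\ge1$. Indeed, if $g(d)\le kd$ for some $d\ge 1$, then Theorem~\ref{thm:lower} with $N\ge g(kd)$ is a counterexample. The answer is the same if $H$ is required to be linear. In particular, the correct bound in Problem~\ref{prob}(b) is $2(\deg(x)+\deg(y))-3$.

The case $k=1$ of Theorem~\ref{thm:main} is Theorem~\ref{thm:MS}, because every $1$-graph is a matching. For $k\ge2$ the assumption on infinite members cannot be dropped, as two countably infinite stars with the same centre show. Our proof uses no topology, and it uses Theorem~\ref{thm:MS} only when some $H_i$ is infinite.

Finally, we settle a related conjecture on degree sums. For a finite multigraph $G$ with at least one edge, let $\Delta_2(G)$ be the maximum of $\deg(x)+\deg(y)$ over its edges $xy$. Let $\gamma_i^i(L(G))$ be the least $t$ such that, for every matching $M$ of $G$, some matching with at most $t$ edges meets every edge of $M$.

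\begin{conjecture}\cite{ABJ}\label{conj}
Every multigraph $G$ other than $C_5$ satisfies $\gamma_i^i(L(G))\ge |E(G)|/\Delta_2(G)$.
\end{conjecture}

A short argument shows that the conjecture fails by a factor of two.

\begin{theorem}\label{thm:dom}
Every finite multigraph $G$ with at least one edge satisfies $\gamma_i^i(L(G))\ge \frac12|E(G)|/\Delta_2(G)$. The constant $\frac12$ is best possible, even for simple bipartite graphs.
\end{theorem}

Section~2 contains the proofs of Theorems~\ref{thm:lower} and~\ref{thm:dom}. In Section~3 we reduce Theorem~\ref{thm:main} to two lemmas and state a deficiency lemma, which is our main tool. The deficiency lemma is proved in Section~4, and the other two lemmas in Sections~5 and~6.

\vskip.2cm
\noindent{\bf Notation.}
We write $[m]=\{1,\ldots,m\}$. For a vertex $v$ of a graph $G$, its neighbourhood is $N_G(v)$, its degree is $\deg_G(v)$, and $N_G[v]=N_G(v)\cup\{v\}$. A graph is \emph{locally finite} if all its degrees are finite, and \emph{$K_{1,k+1}$-free} if no neighbourhood contains an independent set of size $k+1$. The line graph of a family of $k$-graphs is $K_{1,k+1}$-free, since a $k$-set meets at most $k$ pairwise disjoint sets.

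\section{Proofs of Theorems \ref{thm:lower} and \ref{thm:dom}}

The first construction adapts the example of disjoint stars that was used for general graphs in \cite{ABJ}. We replace the leaves of each star by $k$ cliques, so that the result is a line graph.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $H_0$ consist of $N$ disjoint $k$-sets $c_1,\ldots,c_N$. For every $i\in[N]$ and every $x\in c_i$, add $d$ edges, each consisting of $x$ and $k-1$ new vertices of its own. Let $H_i$ consist of the $kd$ edges added at the vertices of $c_i$.

The union is linear. The edge $c_i$ meets exactly the $kd$ edges of $H_i$. An edge of $H_i$ meets $c_i$ and $d-1$ other edges of $H_i$, and nothing else. This proves (1)--(3). A rainbow matching would contain some $c_i$ together with an edge of $H_i$, and these two edges intersect. This proves (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
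Let $M$ be a maximal matching of $G$. Every edge of $G$ meets an edge of $M$, so $|E(G)|\le |M|\Delta_2(G)$. Every edge meets at most two edges of $M$, so $\gamma_i^i(L(G))\ge|M|/2$. The inequality follows.

Now let $G=K_{2m,n}$ with $n\ge 2m$. Consider a matching $M=\{a_1b_1,\ldots,a_tb_t\}$, where the vertices $a_j$ lie in the class of size $2m$. Take the edges $a_{2j-1}b_{2j}$ for $1\le j\le t/2$, and also $a_tb_t$ if $t$ is odd. They form a matching of size $\lceil t/2\rceil\le m$ that meets every edge of $M$. Hence $\gamma_i^i(L(G))\le m$, whereas
\[
\frac{|E(G)|}{\Delta_2(G)}=\frac{2mn}{2m+n}\longrightarrow 2m\qquad\text{as } n\to\infty.\qedhere
\]
\end{proof}

\section{Outline of the proof of Theorem \ref{thm:main} and preliminaries}

We first treat locally finite line graphs. In this case we use only that the line graph is $K_{1,k+1}$-free.

\begin{lemma}\label{lem:locfin}
Let $G$ be a locally finite $K_{1,k+1}$-free graph, and let $(V_i)_{i\in I}$ be a family of disjoint nonempty vertex sets. If $|V_i|\ge k\deg_G(v)+1$ for every $i\in I$ and every $v\in V_i$, then the family has an independent transversal.
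\end{lemma}

The second lemma removes the infinite degrees.

\begin{lemma}\label{lem:thin}
Under the assumptions of Theorem~\ref{thm:main}, there are $H_i'\subseteq H_i$ with $|H_i'|=|H_i|$ for all $i\in I$, such that the line graph of the family $(H_i')_{i\in I}$ is locally finite.
\end{lemma}

Theorem~\ref{thm:main} follows from these two lemmas. Passing from $H_i$ to $H_i'$ preserves all sizes and increases no degree, so Lemma~\ref{lem:locfin} applies to the line graph of $(H'_i)_{i\in I}$.

Lemma~\ref{lem:locfin} does not follow from its finite case by compactness alone. The degrees in an infinite set $V_i$ may grow so quickly that no nonempty finite subset of $V_i$ satisfies the hypothesis. We therefore prove a stronger finite statement. It allows vertices to be deleted, and it makes no assumption on the degrees in one distinguished set $W_0$.

\begin{lemma}\label{lem:def}
Let $G$ be a $K_{1,k+1}$-free graph and let $W_0,W_1,\ldots,W_m$ be disjoint finite vertex sets. Let $D_1,\ldots,D_m$ be nonnegative integers such that $\deg_G(v)\le D_j$ for all $j\in[m]$ and $v\in W_j$. Suppose that $W_1,\ldots,W_m$ have an independent transversal, but $W_0,W_1,\ldots,W_m$ do not. Then there is a set $J\subseteq[m]$ such that
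\begin{equation}\label{eq:def}
|W_0|+\sum_{j\in J}|W_j|\le\sum_{j\in J}(kD_j+1).
\end{equation}
\end{lemma}

The proof of Lemma~\ref{lem:def} repeatedly deletes the neighbourhoods of the two ends of an edge and merges two of the sets. This is a known way to prove Haxell's theorem (compare \cite{ABZ,Hax11}, and \cite{Mes} for a topological counterpart). Our addition is a choice of the edge for which all the deleted vertices can be charged to the one set that is merged. The required count is the following.

\begin{lemma}\label{lem:count}
Let $u$ be a vertex of a $K_{1,k+1}$-free graph $G$, and let $D$ be an integer. Suppose that $Y\subseteq N_G(u)$ and that every vertex of $Y$ has degree at most $D$. Then $|Y\cup N_G[v]|\le kD+1$ for every $v\in Y$.
\end{lemma}

\begin{proof}
Let $S$ be a maximal independent subset of $Y\setminus N_G[v]$. Then $S\cup\{v\}$ is an independent subset of $N_G(u)$, so $|S|\le k-1$. By maximality, $Y\setminus N_G[v]$ is covered by the sets $N_G[y]\setminus\{u\}$ with $y\in S$. Each of these sets has at most $D$ elements, because $u\in N_G(y)$. Therefore $|Y\cup N_G[v]|\le (k-1)D+(D+1)=kD+1$.
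\end{proof}

\section{Deficiency lemma \ref{lem:def}}

\noindent{\bf Proof of Lemma \ref{lem:def}.}
We prove a slightly more general statement, in which independence refers to an arbitrary spanning subgraph $F$ of $G$, while the degree bounds still refer to $G$. We use induction on $m$. If $W_0=\emptyset$, then \eqref{eq:def} holds with $J=\emptyset$. This includes the case $m=0$. So assume that $W_0\neq\emptyset$.

Delete from $F$ every edge that does not join two different sets among $W_0,\ldots,W_m$. This does not change the independent transversals, and it leaves finitely many edges. Then continue to delete edges as long as $W_0,\ldots,W_m$ have no independent transversal. We may thus assume that deleting any further edge of $F$ creates one. The sets $W_1,\ldots,W_m$ still have an independent transversal in $F$.

Fix $u\in W_0$. It has a neighbour in $F$, since otherwise it could be added to an independent transversal of $W_1,\ldots,W_m$. All its neighbours in $F$ lie in $W_1\cup\cdots\cup W_m$. Among the indices $j\in[m]$ with $N_F(u)\cap W_j\ne\emptyset$, choose one for which $D_j$ is largest. We may assume that this index is $m$. Choose $v\in N_F(u)\cap W_m$ and let
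\[
X=N_F(u)\cup N_F(v).
\]
Note that $u,v\in X$. By the choice of the index, every vertex of $N_F(u)$ has degree at most $D_m$ in $G$. Lemma~\ref{lem:count} with $Y=N_F(u)$ gives
\begin{equation}\label{eq:X}
|X|\le kD_m+1.
\end{equation}
Let $W_0'=(W_0\cup W_m)\setminus X$, and let $W_j'=W_j\setminus X$ for $j\in[m-1]$.

\begin{claim}\label{cl:merge}
In $F$, the sets $W_1',\ldots,W_{m-1}'$ have an independent transversal, but $W_0',W_1',\ldots,W_{m-1}'$ do not.
\end{claim}

\begin{proof}
By the minimality of $F$, the sets $W_0,\ldots,W_m$ have an independent transversal $T$ in $F-uv$. As $T$ is not independent in $F$, it contains both $u$ and $v$. Hence $T\setminus\{u,v\}$ avoids $X$, and it is an independent transversal of $W_1',\ldots,W_{m-1}'$ in $F$.

Suppose that $T'$ is an independent transversal of $W_0',\ldots,W_{m-1}'$ in $F$, and let $w$ be its vertex in $W_0'$. Since $T'$ avoids $X$, neither $u$ nor $v$ has an $F$-neighbour in $T'$. Add $v$ to $T'$ if $w\in W_0$, and add $u$ if $w\in W_m$. In both cases we obtain an independent transversal of $W_0,\ldots,W_m$ in $F$, a contradiction.
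\end{proof}

By Claim~\ref{cl:merge} and the induction hypothesis, there is $J'\subseteq[m-1]$ with
\[
|W_0'|+\sum_{j\in J'}|W_j'|\le\sum_{j\in J'}(kD_j+1).
\]
Let $J=J'\cup\{m\}$. The sets $W_j$ are disjoint, so together they have lost at most $|X|$ vertices. By \eqref{eq:X},
\[
|W_0|+\sum_{j\in J}|W_j|\le |X|+|W_0'|+\sum_{j\in J'}|W_j'|\le\sum_{j\in J}(kD_j+1),
\]
as required.\qed

\section{Proof of Lemma \ref{lem:locfin}}

Replace every infinite $V_i$ by a countably infinite subset. The hypothesis is preserved because all degrees are finite. Call two indices $i,j$ adjacent if $G$ has an edge between $V_i$ and $V_j$. Each index has at most countably many neighbours, so each component of this graph on $I$ is countable. Independent transversals for different components can be combined. Hence we may assume that $I$ is countable.

Let $I_0=\{i\in I: V_i\text{ is finite}\}$. For $i\in I_0$, let $D_i=\max\{\deg_G(v):v\in V_i\}$, so that
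\begin{equation}\label{eq:size}
kD_i+1\le|V_i|.
\end{equation}
We call a finite set $Z\subseteq V(G)$ \emph{removable} if, for every finite $K\subseteq I_0$, the sets $V_i\setminus Z$ with $i\in K$ have an independent transversal.

\begin{claim}\label{cl:empty}
The empty set is removable.
\end{claim}

\begin{proof}
Otherwise let $K\subseteq I_0$ be a minimal finite set such that $(V_i)_{i\in K}$ has no independent transversal, and fix $i\in K$. Apply Lemma~\ref{lem:def} with $W_0=V_i$. Together with \eqref{eq:size}, it gives a set $J\subseteq K\setminus\{i\}$ such that $|V_i|+\sum_{j\in J}|V_j|\le\sum_{j\in J}|V_j|$. This contradicts $V_i\neq\emptyset$.
\end{proof}

Claim~\ref{cl:empty} already proves Theorem~\ref{thm:main} for finite families. We now choose representatives of the infinite sets one at a time, following the scheme of the proof of the countable case of Theorem~\ref{thm:MS} in \cite{ABJ}.

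\begin{claim}\label{cl:step}
If $Z$ is removable and $V_i$ is infinite, then there is $c\in V_i\setminus Z$ such that $Z\cup N_G(c)$ is removable.
\end{claim}

\begin{proof}
Suppose not, and choose $W_0\subseteq V_i\setminus Z$ with $|W_0|=|Z|+1$. For each $c\in W_0$ the set $Z\cup N_G(c)$ is finite but not removable. So there is a finite $K_c\subseteq I_0$ such that the sets $V_j\setminus(Z\cup N_G(c))$ with $j\in K_c$ have no independent transversal. Let $K=\bigcup_{c\in W_0}K_c$.

The sets $V_j\setminus Z$ with $j\in K$ have an independent transversal, because $Z$ is removable. After $W_0$ is added to them they have none, since the choice of $K_c$ excludes $c$ as the representative of $W_0$. By Lemma~\ref{lem:def} and \eqref{eq:size}, there is $J\subseteq K$ such that
\[
|Z|+1+\sum_{j\in J}|V_j\setminus Z|\le\sum_{j\in J}(kD_j+1)\le\sum_{j\in J}|V_j|\le |Z|+\sum_{j\in J}|V_j\setminus Z|,
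\]
a contradiction.
\end{proof}

List the infinite sets as a finite or infinite sequence $U_1,U_2,\ldots$, and let $Z_0=\emptyset$. By Claims~\ref{cl:empty} and~\ref{cl:step}, we can successively choose $c_n\in U_n\setminus Z_{n-1}$ so that $Z_n=Z_{n-1}\cup N_G(c_n)$ is removable. The set $C$ of all the vertices $c_n$ is independent. Let $Z=\bigcup_{n\ge 0} Z_n$.

For every finite $K\subseteq I_0$, the set $\bigcup_{i\in K}V_i$ is finite, so its intersection with $Z$ is contained in some $Z_n$. Hence the sets $V_i\setminus Z$ with $i\in K$ have an independent transversal. Since $I_0$ is countable and each of these sets is finite, K\H onig's infinity lemma gives an independent transversal $T$ of $(V_i\setminus Z)_{i\in I_0}$. As $T$ avoids $Z$, there is no edge between $T$ and $C$. Thus $T\cup C$ is an independent transversal of $(V_i)_{i\in I}$.\qed

\section{Proof of Lemma \ref{lem:thin}}

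Let $I_1=\{i\in I:H_i\text{ is infinite}\}$. For $i\notin I_1$ we take $H_i'=H_i$. Fix a linear order of the vertices, and denote the vertices of an edge $e$ by $e(1)<\cdots<e(k)$.

\begin{claim}\label{cl:coord}
Let $t\in[k]$, and for each $i\in I_1$ let $M_i\subseteq H_i$ be a matching of size $|H_i|$. Then there are $M_i'\subseteq M_i$ of size $|H_i|$ such that the map $(i,e)\mapsto e(t)$ is injective on $\{(i,e):i\in I_1,\ e\in M_i'\}$.
\end{claim}

\begin{proof}
Since $|H_i|$ is infinite, we can partition $M_i$ into $|H_i|$ parts, each of size $|H_i|$. For each part $P$ of $M_i$, let
\[
A_{i,P}=\{e(t):e\in P\}.
\]
As $P$ is a matching, $|A_{i,P}|=|H_i|$. Consider an element $x=e(t)$ of $A_{i,P}$, where $e\in P$. Every pair $(j,Q)$ with $x\in A_{j,Q}$ provides an edge of $H$ containing $x$, and different pairs provide different members of the multiset $H$. The number of such pairs is therefore at most
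\[
d(e)+1\le|H_i|=|A_{i,P}|.
\]
By Theorem~\ref{thm:MS}, the sets $A_{i,P}$ have distinct representatives $x_{i,P}$. From each part $P$ of $M_i$, keep the edge $e$ with $e(t)=x_{i,P}$, and let $M_i'$ consist of the edges kept. There are $|H_i|$ parts, so $|M_i'|=|H_i|$.
\end{proof}

By assumption, each $H_i$ with $i\in I_1$ contains a matching of size $|H_i|$. Starting from these matchings, apply Claim~\ref{cl:coord} for $t=1,\ldots,k$ in turn, and call the final matchings $H_i'$. Then $|H_i'|=|H_i|$. Injectivity is preserved under taking subsets, so every vertex lies in at most $k$ edges of the family $(H_i')_{i\in I_1}$, one for each position $t$.

If a vertex $x$ lies in an edge $e$ of a finite member $H_j$, then $\deg(x)\le d(e)+1\le|H_j|$, so its degree was finite from the start. Every other vertex has degree at most $k$ in $(H_i')_{i\in I}$. Hence every vertex has finite degree in this family, and its line graph is locally finite. This completes the proof of Lemma~\ref{lem:thin}, and with it the proof of Theorem~\ref{thm:main}.\qed

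\end{document}
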